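\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\G}{\mathcal G}
\newcommand{\Gb}{\mathcal G_{\beta}}
\newcommand{\Gfb}{\mathcal G_{\beta\mathfrak{fb}}}
\newcommand{\Ge}{\mathcal G_{\varepsilon}}
\newcommand{\Hs}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathfrak A}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathrel{\triangleright}}
\newcommand{\apart}{\mathrel{\#}}

\title{Cut-Simulation or a Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In classical type theory some axioms let a cut-free calculus simulate cut. We
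determine which. A set of axioms that passes a simple test simulates cut with
linear overhead. If it fails the test, no provably total function of higher-order
arithmetic bounds the cost of eliminating a single cut in its presence. Once
extensionality and choice are built into the calculus, every set of axioms that
fails the test has a standard model. In that calculus a purely logical principle
can be axiomatized without simulating cut if and only if it follows from true
$\Pi^0_1$ sentences and the existence of continuum many individuals. We also show
that extensionality, description, choice and induction, where they are not built
in, simulate cut however they are axiomatized.
\end{abstract}

\section{Introduction}

The designer of a proof procedure for higher-order logic faces the question:
``Which principles may be given to a cut-free calculus as axioms?'' The difficulty
is that a quantifier over predicates can be instantiated with any formula. From
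the assumption $\forall P.\,\neg P\lor P$ a prover obtains a case split on an
arbitrary sentence, and that is a cut.

Benzm\"uller, Brown and Kohlhase~\cite{BBK09} called such axioms
\emph{cut-strong}. They showed that Leibniz equations and the usual axioms of
comprehension, extensionality, description, choice and induction are cut-strong.
They proposed to judge a calculus by its freedom from cut-simulation, and to
replace these axioms by rules. Such rules are available for equality and
extensionality~\cite{BS10} and for choice~\cite{BB11}. The analysis
in~\cite{BBK09}, however, proceeds one formula at a time. It gives no way to show
that an axiom is harmless, and it leaves open that better axioms for the same
principles would avoid the problem.

We settle both questions for the basic calculus $\Gb$ of~\cite{BBK09}, for its
extensional version $\Gfb$, and for a calculus $\Ge$ that also has a rule for
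choice. Let $p$ be a fresh proposition. Call a set $\Phi$ of axioms
\emph{absorbing} if it can be refuted without cut when every branch that reaches
$p$ or $\neg p$ counts as closed, and \emph{cut-weak} otherwise. The set $\Phi$
need not be finite or recursive. We prove the following.
\begin{enumerate}
\item In each calculus, absorbing sets simulate cut with linear overhead. Over a
  cut-weak set the cost of eliminating one cut is not bounded by any provably
  total function of higher-order arithmetic (Theorem~\ref{thm:gap}).
\item In $\Ge$, every set of axioms simulates cut or has a \emph{standard} model
  (Theorem~\ref{thm:standard}). So cut is available whenever a set of axioms is
  satisfiable in Henkin's sense only.
\item In $\Ge$, a sentence of pure logic has a cut-weak axiomatization if and only
  if it follows from true $\Pi^0_1$ sentences and the statement that there are at
  least $2^{\aleph_0}$ individuals (Theorem~\ref{thm:class}).
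\item Every axiomatization of extensionality simulates cut in $\Gb$. The same
  holds for description and choice in $\Gb$ and $\Gfb$, and for induction in all
  three calculi (Theorems~\ref{thm:dedekind} and~\ref{thm:every}).
\end{enumerate}
The first result, for $\Phi=\emptyset$, includes the claim left unproved
in~\cite[Section~5]{BBK09} that cut is not $k$-admissible in $\Gfb$.

The closest earlier work concerns second-order logic. Kreisel and
Takeuti~\cite{KT74} studied cut-free provability there. Girard's three-valued
analysis~\cite{Gir76} distinguishes poor from absorbing formulae, and his poverty
theorem limits the arithmetical strength of the poor ones. We take from this line
of work the word ``absorbing'', the idea of probing a theory with an undefined
proposition, and the idea that true $\Pi^0_1$ sentences mark the limit. Our model
construction is the possible-values method of Takahashi~\cite{Tak67} and
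Prawitz~\cite{Pra68}, in the form developed in~\cite{BS10,BB11}. Our hard sequents
follow Statman~\cite{Sta78} and Boolos~\cite{Boo87}. What we add is the treatment
of all of Church's types with extensionality and choice, the lower bound relative
to an arbitrary cut-weak theory, and the classification. Two phenomena of
function types drive the classification. Choice turns an undefined proposition
into an undefined object of every type. And a cut-weak axiom can force the
individuals to be uncountable.

Section~\ref{sec:hol} fixes notation, and Section~\ref{sec:calc} introduces the
calculi and their Hintikka sets. Section~\ref{sec:sim} shows that absorbing
theories simulate cut. Sections~\ref{sec:standard} and~\ref{sec:gap} treat
cut-weak theories, first their models and then their proofs.
Section~\ref{sec:class} determines which principles have cut-weak axioms.

\section{Higher-Order Logic}\label{sec:hol}

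\subsection{Syntax.}
Types are generated from the base types $o$ and $\iota$ by $\to$. A
\emph{predicate type} has the form $\alpha_1\to\dots\to\alpha_n\to o$ with
$n\ge0$. Simply typed $\lambda$-terms are built from variables, the logical
constants $\neg$, $\lor$, $\Pi^\alpha$, and a countably infinite supply of
\emph{parameters} of each type. For the calculus $\Ge$ we also have choice
constants $\eps^\alpha$ of type $(\alpha\to o)\to\alpha$. Parameters and choice
constants are called \emph{names}. We identify a term with its $\beta$-normal
form.

A \emph{sentence} is a closed term of type $o$. It is an \emph{atom} if its head
is a name, and \emph{pure} if it contains no names. A \emph{literal} is an atom or
a negated atom. We write $\forall X.A$ for $\Pi(\lambda X.A)$ and define $\land$,
$\Rightarrow$, $\exists$ as usual. An \emph{equation} is a sentence
\[ A\doteq B\;:=\;\forall P.\,\neg PA\lor PB, \]
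and its type is the type of its \emph{sides} $A$ and $B$. We put
$\top:=\forall P_o.\,\neg P\lor P$. A \emph{theory} is a set of sentences that
omits infinitely many parameters of each type. As in~\cite{BBK09}, $\Delta*A$
means $\Delta\cup\{A\}$ and $\neg\Phi$ means $\{\neg A\mid A\in\Phi\}$.

\subsection{Semantics.}
We use three classes of models. The first is the class $\mathfrak M_\beta$
of~\cite{BBK04}, in which no extensionality is assumed. The second consists of the
\emph{Henkin models}. There $D_o=\{0,1\}$, each $D_{\alpha\to\beta}$ is a set of
functions, every term has a value, and $\doteq$ denotes identity. The third
consists of the \emph{choice models}, the Henkin models in which each
$\eps^\alpha$ selects a member of every nonempty predicate. A Henkin model is
\emph{standard} if each $D_{\alpha\to\beta}$ contains all functions. In each class,
a sentence entailed by a theory is entailed by a finite part of
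it~\cite{BBK04}.

\section{Sequent Calculi and Hintikka Sets}\label{sec:calc}

\subsection{Three Calculi.}
A \emph{sequent} is a finite set of sentences, read disjunctively. The calculus
$\Gb$ has the following rules, where the \emph{eigenparameter} $c$ does not occur
in the conclusion and $C$ is a closed term.
\begin{gather*}
\frac{A\text{ an atom}}{\Delta*A*\neg A}\,(\mathit{init})\qquad
\frac{\Delta*A}{\Delta*\neg\neg A}\,(\neg)\qquad
\frac{\Delta*A*B}{\Delta*(A\lor B)}\,(\lor_+)\\[1ex]
\frac{\Delta*\neg A\quad\Delta*\neg B}{\Delta*\neg(A\lor B)}\,(\lor_-)\qquad
\frac{\Delta*Fc}{\Delta*\Pi F}\,(\Pi_+)\qquad
\frac{\Delta*\neg FC}{\Delta*\neg\Pi F}\,(\Pi_-)
\end{gather*}
The calculus $\Gfb$ has four more rules. In $(m)$ the sentences $A,B$ are atoms.
In $(d)$ the equation has base type, $h$ is a name and $n\ge1$.
\begin{gather*}
\frac{\Delta*(\forall X.\,AX\doteq BX)}{\Delta*(A\doteq B)}\,(f)\qquad
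\frac{\Delta*\neg A*B\quad\Delta*\neg B*A}{\Delta*(A\doteq B)}\,(b)\\[1ex]
\frac{\Delta*(A\doteq B)}{\Delta*\neg A*B}\,(m)\qquad
\frac{\Delta*(A_1\doteq B_1)\ \cdots\ \Delta*(A_n\doteq B_n)}
     {\Delta*(hA_1\dots A_n\doteq hB_1\dots B_n)}\,(d)
\end{gather*}

\begin{thm}[{\cite[Sections 3 and 6]{BBK09}}]\label{thm:bbk}
$\Gb$ is sound and complete for $\mathfrak M_\beta$, and $\Gfb$ is sound and
complete for Henkin models.
\end{thm}

The third calculus transfers to $\Gfb$ the choice rule of Backes and
Brown~\cite{BB11}, with a version of their restriction on instances. Let $\Gamma$
be a set of sentences. A term of type $\iota$ is \emph{active} in $\Gamma$ if it
is a side of an equation that belongs to $\Gamma$. A closed term is
\emph{permitted} in $\Gamma$ if it is a parameter, is active, or has a type other
than $\iota$. A term $\eps F$ is \emph{accessible} in $\Gamma$ if some
$\eps FB_1\dots B_n$ ($n\ge0$) is active in $\Gamma$, or it or its negation
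belongs to $\Gamma$. We obtain $\Ge$ from $\Gfb$ by requiring the instance $C$ in
$(\Pi_-)$ to be permitted in the conclusion, and by adding the rule
\[
\frac{\Delta*\neg F(\eps F)\qquad\Delta*\neg\forall X.\neg FX}{\Delta}\,(\eps)
\qquad\text{for $\eps F$ accessible in $\Delta$.}
\]
This is sound for choice models. In $\Gb$ and $\Gfb$ we regard all closed terms as
permitted.

The rule \emph{cut} infers $\Delta$ from $\Delta*C$ and $\Delta*\neg C$. The next
lemma is proved in the Appendix, and Corollary~\ref{cor:complete} will remove the
cuts.

\begin{lem}\label{lem:withcut}
Every sequent valid in all choice models is derivable in $\Ge$ with cut.
\end{lem}

Unless a calculus is specified, statements below apply to each of the three, and
``entails'' refers to its class of models. Derivations are trees. Their
\emph{size} is the total number of symbols in their sequents. All side conditions
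other than the eigenparameter condition survive when a sequent grows. So we can
\emph{weaken} a derivation, without adding steps, by renaming its eigenparameters
and adding the same sentences to every sequent.

\subsection{Hintikka Sets.}

\begin{defi}
Let $R$ be a set of parameters of predicate types. An \emph{$R$-literal} is a
literal whose atom has its head in $R$. An \emph{$R$-derivation} is a cut-free
derivation in which any sequent containing an $R$-literal may be a leaf, and no
member of $R$ is an eigenparameter. For $R=\{p\}$ with $p$ of type $o$ we speak of
a \emph{$p$-derivation}.
\end{defi}

Since sequents are disjunctions, our Hintikka sets list the sentences that are to
be \emph{false}.

\begin{defi}
A set $\Hs$ of sentences is a \emph{Hintikka set} if the following hold.
\begin{enumerate}
\item Whenever $\Hs$ includes the conclusion of an instance of a rule other than
  $(\Pi_+)$, it includes one of the premises. In particular, it contains no atom
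  together with its negation.
\item If $\Pi F\in\Hs$, then $Fc\in\Hs$ for some parameter $c$, called a
  \emph{witness}.
\end{enumerate}
\end{defi}

A Hintikka set contains no equation $A\doteq A$, since a witness $q$ would put
$\neg qA$ and $qA$ into it. The usual saturation argument gives the following (see
the Appendix).

\begin{lem}\label{lem:exist}
Let $\Gamma$ be a set of sentences, and let $R$ and $W$ be disjoint sets of
parameters not occurring in $\Gamma$. Suppose that $W$ has infinitely many members
of each type and that no finite subset of $\Gamma$ has an $R$-derivation. Then
$\Gamma$ extends to a Hintikka set without $R$-literals and with witnesses in $W$.
\end{lem}

\begin{lem}\label{lem:climb}
If $\Hs$ is a Hintikka set containing neither $p$ nor $\neg p$, then no finite
subset of $\Hs$ has a $p$-derivation.
\end{lem}

\begin{proof}
Otherwise we climb the derivation from its root. We maintain a type-preserving map
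$\rho$ on parameters that fixes $p$ and sends the current sequent into $\Hs$.
Initially $\rho$ is the identity. The image under $\rho$ of an instance of a rule
other than $(\Pi_+)$ is again an instance, so some premise is sent into $\Hs$. At
$(\Pi_+)$ we redefine $\rho$ on the eigenparameter to be a witness. We end at a
leaf that is sent into $\Hs$, which is impossible.
\end{proof}

When we construct Hintikka sets by hand, two conditions can be postponed. Call
$\Hs$ \emph{almost Hintikka} if it contains no equation $A\doteq A$ and satisfies
the definition with two exceptions: equations need no witnesses, and closure under
$(m)$ is required only for atoms with the same head. The proof of the next lemma
is in the Appendix.

\begin{lem}\label{lem:almost}
Let $Q$ consist of infinitely many parameters of each type $\alpha\to o$. An
almost Hintikka set without $Q$-literals extends to a Hintikka set by adding only
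equations between atoms and sentences $\neg qA\lor qB$, $\neg qA$, $qB$ with
$q\in Q$.
\end{lem}

\section{Cut-Simulation}\label{sec:sim}

\subsection{Absorbing and Cut-Weak Theories.}

\begin{defi}
Let $\Phi$ be a theory and $p$ a parameter of type $o$ not occurring in it. We
call $\Phi$ \emph{absorbing} if some finite subset of $\neg\Phi$ has a
$p$-derivation, and \emph{cut-weak} otherwise. A sentence $A$ is treated as the
theory $\{A\}$.
\end{defi}

The choice of $p$ is immaterial. By Lemmas~\ref{lem:exist} and~\ref{lem:climb},
$\Phi$ is cut-weak if and only if $\neg\Phi$ lies in a Hintikka set containing
neither $p$ nor $\neg p$. In particular, the empty theory is cut-weak.

\begin{exa}
Every equation is absorbing. Instantiating its quantifier with $\lambda X.p$ gives
$\neg(\neg p\lor p)$, which leads to leaves containing $p$ and $\neg p$.
\end{exa}

\begin{exa}
Let $\Phi=\{qa,\ \neg qb,\ \forall X_o.\,qX\lor\neg qX\}$ for distinct parameters
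$a_o,b_o,q_{o\to o}$. No bound variable occurs as the head of a formula. In $\Gb$
the theory is cut-weak: put $qb$, and $\neg qC$ for all $C\ne b$, into the
Hintikka set. In $\Gfb$ it is absorbing. After the instance $p$, the rules $(m)$
and $(d)$ lead to $p\doteq b$ on one branch and to $a\doteq p$ on the other, and
$(b)$ finishes both.
\end{exa}

One undefined proposition gives as many undefined predicates as we wish.

\begin{lem}\label{lem:many}
Let $\Phi$ be cut-weak. Let $R$ and $W$ be disjoint sets of parameters not
occurring in $\Phi$, where the members of $R$ have predicate types and $W$ has
infinitely many members of each type. Then $\neg\Phi$ extends to a Hintikka set
without $R$-literals and with witnesses in $W$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:exist} it suffices to turn an $R$-derivation of a subset of
$\neg\Phi$ into a $p$-derivation. Prune it so that only leaves contain
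$R$-literals. Take $p$ fresh and replace each member of $R$ by
$\lambda\vec X.p$. The $R$-literals become $p$ or $\neg p$. All other atoms remain
atoms, and the conditions on eigenparameters, permitted terms and accessible terms
are preserved. So every inference remains correct, except an instance of $(d)$
with $h\in R$. Its conclusion now contains $p\doteq p$ and follows from two leaves
by $(b)$.
\end{proof}

\subsection{Linear Simulation.}

\begin{thm}\label{thm:sim}
Let $\Gamma$ be a sequent that has a $p$-derivation and does not mention $p$.
There is a constant $k$ such that every derivation with cuts of any sequent
$\Delta$ can be transformed into a cut-free derivation of $\Delta\cup\Gamma$, with
the number of steps and the size each multiplied by at most $k$.
\end{thm}

\begin{proof}
Add $\neg\top$ to every sequent of the given derivation. As in~\cite{BBK09}, a cut
on $C$ can now be replaced by three steps: $(\Pi_-)$ with the instance $C$, then
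$(\lor_-)$, then $(\neg)$. This yields a cut-free derivation $\mathcal E$ of
$\Delta*\neg\top$, whose steps and size have grown by a constant factor.

Fix a $p$-derivation of $\Gamma$ in which only leaves contain $p$ or $\neg p$ as
members. Substitute $\top$ for $p$. As in the preceding proof, all inferences
remain correct; here $(d)$ causes no exception, since it requires $n\ge1$. Weaken
by $\Delta$. A leaf containing $\top$ has a three-step derivation. A leaf
containing $\neg\top$ is derived by a copy of $\mathcal E$ weakened by a fixed set
of sentences. The number of leaves does not depend on $\Delta$ or $\mathcal E$.
\end{proof}

\section{Cut-Weak Theories Have Standard Models}\label{sec:standard}

In this section the calculus is $\Ge$.

\subsection{The Model Construction.}
Fix a Hintikka set $\Hs$ containing neither $p$ nor $\neg p$. The words active,
permitted and accessible refer to $\Hs$. Write $A\apart B$ if $A\doteq B$ or
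$B\doteq A$ is in $\Hs$. This relation is irreflexive. A set of closed terms of
type $\iota$ is \emph{coherent} if it contains no pair $A\apart B$.

A \emph{domain} for $\Hs$ is a set $D$ with a set $K(a)$ of closed terms of type
$\iota$ for each $a\in D$, such that:
\begin{description}
\item[(K1)] each $K(a)$ is coherent, contains all closed terms of type $\iota$
  that are not active, and contains a permitted term;
\item[(K2)] each coherent set is included in some $K(a)$.
\end{description}
Every maximal coherent set satisfies (K1). Indeed, an inactive term can be added
to any coherent set, and a parameter can be added to any set of inactive terms.
Hence every map $K$ from $D$ onto the maximal coherent sets is a domain.

\begin{prop}\label{prop:model}
For every domain $(D,K)$ there is a standard choice model with $D_\iota=D$ in
which all members of $\Hs$ are false.
\end{prop}

\begin{proof}
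Take the full type hierarchy over $D$. Define a relation $A\val a$, read ``$a$ is
a value of $A$'', between closed terms and elements of the same type:
\begin{align*}
A\val1&\iff A\notin\Hs, &
A\val a&\iff A\in K(a)\quad(a\in D),\\
A\val0&\iff\neg A\notin\Hs, &
F\val f&\iff FA\val f(a)\text{ whenever }A\val a.
\end{align*}

\emph{Step 1: every element is a value of a permitted term.} At type $\iota$ this
is part of (K1). For the other types put
\[ U_o:=p,\qquad U_\iota:=\eps(\lambda X_\iota.\,p),\qquad
   U_{\alpha\to\beta}:=\lambda X_\alpha.\,U_\beta. \]
If $U_\iota$ were active, $(\eps)$ would put $\neg p$ or $\neg\forall X.\neg p$
into $\Hs$. The latter gives $\neg\neg p\in\Hs$ by instantiation with a parameter,
and so $p\in\Hs$. Thus $U_\iota$ is inactive. It follows by induction on $\alpha$
that $U_\alpha\val a$ for \emph{every} $a\in D_\alpha$.

\emph{Step 2: for each type $\alpha$, (a) terms $A\apart B$ of type $\alpha$ have
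no common value, and (b) every name of type $\alpha$ has a value.} We use
induction on $\alpha$.

For (a) at $\iota$, use coherence. At $o$, rule $(b)$ puts one of the terms and
the negation of the other into $\Hs$, which excludes both truth values. At
$\beta\to\gamma$, rule $(f)$ and a witness $c$ give $Ac\apart Bc$. By (b) at
$\beta$, $c$ has a value $a$. If $g$ were a common value of $A$ and $B$, then
$g(a)$ would be a common value of $Ac$ and $Bc$, contradicting (a) at $\gamma$.

For (b), let $h$ have type $\alpha_1\to\dots\to\alpha_n\to\gamma$ with $\gamma$ a
base type. Fix $a_i\in D_{\alpha_i}$ and consider all terms $h\vec A$ with
$A_i\val a_i$ for each $i$. Suppose they have no common value. Then two of them
satisfy $h\vec A\apart h\vec B$. For $\gamma=\iota$ this follows from (K2). For
$\gamma=o$, the set $\Hs$ contains some $\neg h\vec A$ and some $h\vec B$, and
$(m)$ applies. Since $\apart$ is irreflexive, $n\ge1$. Now $(d)$ gives
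$A_i\apart B_i$ for some $i$, contradicting (a). Choosing a common value for each
tuple $\vec a$ defines a value of $h$.

\emph{Step 3: each $\eps^\alpha$ has a value that is a choice function.} Let $e$
be any value of $\eps^\alpha$. Suppose $f(a)=1$ but $f(e(f))=0$, and let
$F\val f$. Then $F(\eps F)\val0$, so $\neg F(\eps F)\notin\Hs$. Take a permitted
$C\val a$. Then $FC\val1$, so $FC\notin\Hs$, and therefore
$\neg\forall X.\neg FX\notin\Hs$. By closure under $(\eps)$, the term $\eps F$ is
not accessible. Hence every term $\eps F\vec B$ of base type has all values, and
so does $\eps F$. We may therefore redefine $e(f)$ to be $a$. Doing this for all
such $f$ gives the required value.

\emph{Step 4: each logical constant has its intended meaning as a value.} For
$\neg$, if $A\val0$ then $\neg A\val1$ by definition, and if $A\val1$ then
$\neg A\val0$ by closure under $(\neg)$. For $\lor$, closure under $(\lor_+)$
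gives $A\lor B\val1$ when $A\val1$ or $B\val1$. Closure under $(\lor_-)$ gives
$A\lor B\val0$ when $A\val0$ and $B\val0$.

For $\Pi$, let $F\val f$. If $f$ is constantly $1$, then $Fc\val1$ for every
parameter $c$ by Step~2. So $\Pi F$ has no witness, and $\Pi F\val1$. If $f(a)=0$,
take a permitted $C\val a$ by Step~1. Then $\neg FC\notin\Hs$, so
$\neg\Pi F\notin\Hs$, that is, $\Pi F\val0$.

\emph{Step 5.} Interpret the names by the values found above. For a term $M$ with
free variables $\vec X$ and for $A_i\val a_i$, we have
\[ M[\vec A/\vec X]\;\val\;[\![M]\!]_{\vec X\mapsto\vec a}. \]
This follows by induction on $M$, the cases of application and abstraction being
the definition of $\val$. Thus a true sentence has the value $1$ and is not in
$\Hs$.
\end{proof}

\begin{thm}\label{thm:standard}
Every theory that is cut-weak in $\Ge$ has a standard choice model on every set of
individuals of cardinality at least $2^{\aleph_0}$.
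\end{thm}

\begin{proof}
Extend $\neg\Phi$ to a Hintikka set without $p$ and $\neg p$. There are countably
many terms, hence at most $2^{\aleph_0}$ maximal coherent sets. Map the given set
onto them and apply Proposition~\ref{prop:model}.
\end{proof}

Lemma~\ref{lem:sep} will show that $2^{\aleph_0}$ cannot be lowered.

\begin{cor}\label{cor:complete}
$\Ge$ is complete for choice models.
\end{cor}

\begin{proof}
A valid sequent $\Delta$ has a $p$-derivation for fresh $p$, by
Lemma~\ref{lem:exist} and Proposition~\ref{prop:model}. It has a derivation with
cuts by Lemma~\ref{lem:withcut}. Apply Theorem~\ref{thm:sim} with
$\Gamma=\Delta$.
\end{proof}

\subsection{Induction.}
The induction axiom of~\cite{BBK09} is
\[ \forall P.\ P0\land(\forall X.\,PX\Rightarrow P(sX))\Rightarrow\forall X.\,PX. \]
Its standard models are countable, so every theory that entails it is absorbing.
One might suspect that this is only because it entails statements of equality. So
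let $N$ be a predicate on individuals and $E$ a binary relation. Let
$\mathsf{Ind}$ say that $E$ is an equivalence relation respected by $N$ and $s$,
and that $(N,0,s)$ modulo $E$ satisfies Peano's axioms, with induction for all
predicates that respect $E$. Leibniz equality does not occur in $\mathsf{Ind}$,
and $\mathsf{Ind}$ has standard models of all infinite cardinalities.

\begin{thm}\label{thm:dedekind}
Every theory that entails $\mathsf{Ind}$ is absorbing in $\Ge$.
\end{thm}

\begin{proof}
Suppose that $\Phi$ is cut-weak and entails $\mathsf{Ind}$. Take
$\Hs\supseteq\neg\Phi$, a domain $(D,K)$, and the model of
Proposition~\ref{prop:model}. Form a many-sorted first-order structure whose sorts
are $D$ and the sets of closed terms of each type. Equip it with all operations
$\vec A\mapsto M[\vec A/\vec X]$, with predicates for $\Hs$, for $K$ and for being
a parameter, and with the interpretations of $N,E,0,s$ on $D$. Take its ultrapower
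by a nonprincipal ultrafilter on $\mathbb N$.

Apart from (K2), every fact about terms, $\Hs$ and $K$ used in the proof of
Proposition~\ref{prop:model} is, type by type, a first-order statement about this
structure. These facts hold in the ultrapower. Restore (K2) by adding a new
individual for each maximal coherent set of terms of the ultrapower. The same
proof now gives a second standard model of $\Phi$.

In Step~2 the value of a name is chosen separately for each tuple. By \L o\'s's
theorem, the values that $N,E,0,s$ have in the ultrapower are possible choices on
tuples of old individuals, and we choose them. The class of the sequence
$(s^k0)_{k\in\mathbb N}$ then satisfies $N$ and is not $E$-related to any $s^j0$.
So the set of individuals $E$-related to some $s^j0$ violates induction.
\end{proof}

\section{The Gap}\label{sec:gap}

We return to all three calculi. The main tool is that a cut-weak theory can be
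combined with any first-order structure on fresh predicates.

\subsection{Adding a First-Order Structure.}
Let $L$ be a finite set of parameters of types $\iota\to\dots\to\iota\to o$, and
let $\A$ be an $L$-structure. Let $\I$ be a set of closed terms of type $\iota$
that contains all parameters of that type. Let $v\colon\I\to\A$ be constant on the
terms that are not parameters, and surjective already on the parameters.

A \emph{first-order sentence over $\I$} is built with $\neg$, $\lor$ and
quantifiers of type $\iota$ from members of $L$ applied to variables and members
of $\I$. It is true or false in $\A$ under $v$. Let $\Hs_\A$ consist of
\begin{itemize}
\item the false first-order sentences over $\I$;
\item the equations $A\doteq B$ where $A$ is a true and $B$ a false atom among
  these sentences;
\item the equations $A\doteq B$ where $A,B\in\I$ and $v(A)\ne v(B)$.
\end{itemize}

\begin{lem}\label{lem:fo}
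\begin{enumerate}
\item $\Hs_\A$ is almost Hintikka for $\Gfb$ if instances of type $\iota$ are
  restricted to $\I$.
\item Let $\Hs$ be a Hintikka set for one of the three calculi, without
  $L$-literals. If $\I$ is the set of terms of type $\iota$ permitted in $\Hs$,
  then $\Hs\cup\Hs_\A$ is almost Hintikka for that calculus.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The conditions for connectives and quantifiers follow from the definition of
truth, since every element is named by a parameter. Closure under $(m)$ and $(b)$
holds by construction, and $(f)$ never applies. A true and a false atom with the
same head differ in the value of some argument, which gives $(d)$ at type $o$. At
type $\iota$ one side of each equation is a parameter, so $(d)$ does not apply.

(2) Two literals with the same head lie in the same part of the union. A term that
is active in the union is a parameter or is active in $\Hs$. Hence the permitted
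and the accessible terms are the same as for $\Hs$. All remaining conditions
concern a single sentence and are met in the part that contains it.
\end{proof}

With $\Hs=\emptyset$, Lemmas~\ref{lem:fo} and~\ref{lem:almost} show that a
satisfiable relational first-order sentence is cut-weak. An unsatisfiable one is
absorbing by completeness. So the set of cut-weak sentences is
$\Pi^0_1$-complete.

\subsection{The Dichotomy.}
By \emph{higher-order arithmetic} we mean Peano arithmetic with induction and
comprehension for relations of all finite orders.

\begin{thm}\label{thm:gap}
For each of the three calculi and each theory $\Phi$, exactly one of the following
holds.
\begin{enumerate}
\item $\Phi$ is absorbing. There are a finite $\Phi_0\subseteq\Phi$ and a constant
  $k$ such that every derivation with cuts of any $\Delta$ yields a cut-free
  derivation of $\Delta\cup\neg\Phi_0$, with steps and size multiplied by at most
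  $k$.
\item $\Phi$ is cut-weak. For every function $f$ that is provably total in
  higher-order arithmetic there are first-order sequents $\Delta_m$ with the
  following properties. Each $\Delta_m$ has a derivation of size $O(m^2)$ whose
  only cut is its last step. For every finite $\Phi_0\subseteq\Phi$, every
  cut-free derivation of $\Delta_m\cup\neg\Phi_0$ has at least $f(m)$ steps.
\end{enumerate}
\end{thm}

\begin{proof}
The first case is Theorem~\ref{thm:sim}. Let $\Phi$ be cut-weak. Choose a Turing
machine that is provably total in higher-order arithmetic and halts on the unary
input $m$ at a time $t(m)>f(m)+m$.

\emph{The sequents.} We use fresh predicates $E,<,Z,S,I$ and binary predicates for
the entries of the computation table. Let $\Upsilon$ be a finite set of prenex
universal sentences that say the following.
\begin{itemize}
\item $E$ is a congruence. Modulo $E$, the relation $<$ is a strict linear order,
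  $Z$ holds only of its least element, and $SXY$ holds only if $Y$ immediately
  follows $X$.
\item If $IX$ holds, the first row of the table holds the initial configuration
  for input $X$. Each row determines the next by the local rules of the machine.
\item No entry of the table contains a halting state.
\end{itemize}
Let $\mathsf{Succ}:=\forall X.\neg\forall Y.\neg SXY$. With fresh parameters $c_j$
put
\[ \Delta_m:=\neg\bigl(\Upsilon\cup
   \{\mathsf{Succ},\,Zc_0,\,Sc_0c_1,\dots,Sc_{m-1}c_m,\,Ic_m\}\bigr). \]

\emph{The upper bound.} Let $\mathit{Nat}\,X$ say that $X$ lies in every predicate
that includes $Z$ and is closed under $S$. Assume $\Upsilon$, $\mathsf{Succ}$,
$Ic$ and $\mathit{Nat}\,c$. Then $\mathit{Nat}$ modulo $E$ satisfies Peano's
axioms. Higher-order arithmetic is interpreted over it by restricting quantifiers
to hereditarily extensional relations, which needs no extensionality
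axiom~\cite{Gan56}. So the machine halts on input $c$. By induction on time the
table contains its computation, a contradiction.

Thus the fixed sequent
$\neg(\Upsilon\cup\{\mathsf{Succ},Ic,\mathit{Nat}\,c\})$ is valid, and it has a
cut-free derivation by completeness. Rename $c$ to $c_m$. The sequent
$\Delta_m*\mathit{Nat}\,c_m$ has a cut-free derivation that follows the chain
$c_0,\dots,c_m$, with $O(m)$ sequents of size $O(m)$. One cut gives $\Delta_m$.

\emph{The lower bound.} Let $\mathcal D$ be a cut-free derivation of
$\Delta_m\cup\neg\Phi_0$ and put $n:=t(m)-1$. Let $\A$ have the universe
$\{0,\dots,n\}$, with the natural meanings of $E,<,Z,S$, with $I=\{m\}$, and with
the actual computation table. Choose further fresh parameters
$c_{m+1},\dots,c_n$, which do not occur in $\mathcal D$.

By Lemma~\ref{lem:many}, take a Hintikka set $\Hs\supseteq\neg\Phi$ with witnesses
other than the $c_j$, and without literals headed by the fresh predicates or by
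members of a reserve $Q$ as in Lemma~\ref{lem:almost}. Let $\I$ be its permitted
terms of type $\iota$. Put $v(c_j):=j$, and let $v$ be $0$ elsewhere. All members
of $\Delta_m$ except $\neg\mathsf{Succ}$ lie in $\Hs_\A$.

Delete from $\Hs_\A$ the quantified first-order sentences that do not arise from
$\Delta_m$ by decomposition and instantiation. This preserves the closure
conditions. Apart from equations, the only remaining sentences that need a witness
are $\forall Y.\neg SCY$ with $v(C)=j<n$, and we use $c_{j+1}$ for them. Take the
union with $\Hs$, complete it by Lemmas~\ref{lem:fo} and~\ref{lem:almost}, and add
$\neg\mathsf{Succ}$. The resulting set includes the end-sequent of $\mathcal D$.
It meets every Hintikka condition except one: closure under $(\Pi_-)$ for
$\neg\mathsf{Succ}$ with the instance $c_n$.

Climb $\mathcal D$ as in Lemma~\ref{lem:climb}. We cannot reach a leaf, so we must
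meet this exception. At that point $\rho$ sends a parameter of $\mathcal D$ to
$c_n$. Consider the largest $j$ such that $\rho$ sends a parameter of $\mathcal D$
to $c_j$ at some point up to the current one. It is $m$ at the root, and by the
choice of witnesses each step increases it by at most one. Hence $\mathcal D$ has
at least $n-m\ge f(m)$ steps.
\end{proof}

In~\cite{BBK09} a sentence $A$ is $k$-cut-strong if derivations of $\Delta*C$ and
$\Delta*\neg C$ always yield one of $\Delta*\neg A$ with at most $k$ more steps
than they have together. Cut is $k$-admissible if the same holds with the
conclusion $\Delta$. Taking $f(m)=2^m$ gives the following.

\begin{cor}
Every $k$-cut-strong sentence is absorbing. Cut is not $k$-admissible in $\Gb$,
$\Gfb$ or $\Ge$ for any $k$.
\end{cor}

\section{Which Principles Have Cut-Weak Axioms}\label{sec:class}

\subsection{Extensionality, Description, Choice and Induction.}
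Being absorbing depends on the form of an axiom: $\top$ is absorbing, although it
is equivalent to the empty theory. For the principles considered in~\cite{BBK09},
however, no change of form helps, even with new parameters and stronger axioms.
The description and choice axioms at type $\iota$ are
\[ \exists J.\forall P.\,(\exists_1Y.\,PY)\Rightarrow P(JP)
   \qquad\text{and}\qquad
   \exists J.\forall P.\,(\exists Y.\,PY)\Rightarrow P(JP), \]
where $\exists_1$ expresses unique existence with respect to $\doteq$.

\begin{thm}\label{thm:every}
\begin{enumerate}
\item In $\Gb$, every theory that entails Boolean extensionality, or functional
  extensionality at some type, is absorbing.
\item In $\Gb$ and $\Gfb$, every theory that entails description or choice at type
  $\iota$, or the induction axiom, is absorbing.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Phi$ be cut-weak. For each principle we give a finite set $\Psi$ that
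contradicts it, such that $\neg\Phi\cup\neg\Psi$ lies in a Hintikka set. If $\Phi$
entailed the principle, a finite subset of $\neg\Phi\cup\neg\Psi$ would be
derivable by Theorem~\ref{thm:bbk}, contradicting Lemma~\ref{lem:climb}. The
parameters $a,b,g,q,r$ below are fresh. By Lemma~\ref{lem:many} we start from a
Hintikka set $\Hs\supseteq\neg\Phi$ in which no literal is headed by one of them,
by $p$, or by a member of a reserve $Q$.

(1) Take $\Psi=\{a,\,b,\,qa,\,\neg qb\}$ for Boolean extensionality, and
$\Psi=\{q(\lambda X.gX),\,\neg qg\}$ for functional extensionality at the type of
$g$. Adding $\neg\Psi$ to $\Hs$ and closing under $(\neg)$ gives a Hintikka set
for $\Gb$.

(2) Let $a,b$ have type $\iota$. Let $\A=\{0,1\}$ with $r$ true of $0$ only. Put
$v(b):=1$, and let $v$ be $0$ on all other closed terms. For description and
choice take
\[ \Psi=\{ra,\ \neg rb,\
   \forall F_{o\to\iota}.\,r(F\top)\Rightarrow r(F(\neg\top))\}. \]
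Either principle refutes this through the instance
$\lambda X.\,J(\lambda Y.\,(X\land a\doteq Y)\lor(\neg X\land b\doteq Y))$.
On the other hand, let $F$ be any closed term and $X$ a variable of type $o$. The
head of $FX$ is a parameter, and substitution for $X$ does not change it. So
$F\top$ is the term $b$ exactly when $F(\neg\top)$ is. Hence every instance of the
third member of $\Psi$ is true in $\A$ under $v$. For induction take
\[ \Psi=\{r0,\ \neg rb,\ \forall X.\,rX\Rightarrow r(sX)\}. \]
Again every instance is true, since no term $sC$ is $b$. In both cases
$\Hs\cup\Hs_\A\cup\neg\Psi$ is almost Hintikka by Lemma~\ref{lem:fo}, and
Lemma~\ref{lem:almost} applies.
\end{proof}

\subsection{The Classification.}
For the rest of this section the calculus is $\Ge$. A \emph{number system} is a
set of individuals with a zero and a successor function satisfying Peano's axioms,
including second-order induction. In a choice model any two number systems are
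isomorphic, and each carries the usual arithmetic. Let $\mathsf{Cont}$ be the pure
sentence
\begin{quote}
``there are a number system $N$ and a function of type $(\iota\to o)\to\iota$ that
is injective on the subsets of $N$.''
\end{quote}
For an arithmetical sentence $\pi$, let $\pi^\bullet$ be the pure sentence saying
that $\pi$ holds in every number system.

\begin{lem}\label{lem:sep}
For every true $\Pi^0_1$ sentence $\pi$ there is a pure cut-weak sentence that
entails $\mathsf{Cont}$ and $\pi^\bullet$.
\end{lem}

\begin{proof}
Write the conjunction of $\pi$ and Robinson's arithmetic as a relational
first-order sentence $A_\pi$, with a congruence predicate $E$ in place of
equality. Let $h$ be a parameter of type $(\iota\to o)\to\iota$, and put
\begin{gather*}
S^+(Z,X):=\lambda V.\,EVZ\lor XV,\qquad
S^-(Z,Y):=\lambda V.\,\neg(EVZ\lor YV),\\
\mathsf{Sep}:=\forall Z_\iota.\forall X_{\iota\to o}.\forall Y_{\iota\to o}.\,
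  \neg\bigl(h\,S^+(Z,X)\doteq h\,S^-(Z,Y)\bigr).
\end{gather*}
Thus $\mathsf{Sep}$ says that $h$ separates any set that includes an $E$-class
from any set that avoids it.

Work in a choice model of $A_\pi\land\mathsf{Sep}$. Representatives of the
$E$-classes form a model of Robinson's arithmetic and $\pi$. Its least subset $N$
that contains zero and is closed under successor is a number system. It is an
initial segment closed under addition and multiplication, so it satisfies $\pi$.
For $X\subseteq N$ let $\hat X$ be the union of the classes of the members of $X$.
By $\mathsf{Sep}$, the map $X\mapsto h\hat X$ is injective. So $\pi^\bullet$ and
$\mathsf{Cont}$ hold.

To show cut-weakness, let $\A$ be the natural numbers. Let $\I$ consist of the
parameters of type $\iota$ and all closed terms $hF$. Let $v$ map the parameters
onto $\A$ and all terms $hF$ to $0$. Add to $\Hs_\A$ the sentence
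$\neg\mathsf{Sep}$ and its successive instances with $C\in\I$ and closed terms
$F,G$. For each such triple, write $S^+=S^+(C,F)$ and $S^-=S^-(C,G)$, take a
parameter $c$ with $v(c)=v(C)$, and add also
\begin{gather*}
hS^+\doteq hS^-,\qquad S^+\doteq S^-,\qquad\forall V.\,S^+V\doteq S^-V,\\
(EcC\lor Fc)\doteq\neg(EcC\lor Gc),\qquad
\neg(EcC\lor Fc),\qquad\neg(EcC\lor Gc).
\end{gather*}
These meet, in order, the demands of $(\neg)$, $(d)$, $(f)$, $(\Pi_+)$ and $(b)$.
For the last two sentences, $(\lor_-)$ is met by $\neg EcC\in\Hs_\A$. So nothing
is required of $Fc$ or $Gc$. No equation has identical sides. All active terms lie
in $\I$, and all literals are first-order, so no term $\eps F'$ is accessible. By
Lemma~\ref{lem:fo}(1) we have an almost Hintikka set for $\Ge$ that contains
$\neg A_\pi$ and $\neg\mathsf{Sep}$.

Let $A$ be the existential closure of $A_\pi\land\mathsf{Sep}$ over all its
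parameters. It is pure and entails $\mathsf{Cont}$ and $\pi^\bullet$. Add $\neg A$
and the sentences on the way from $\neg A$ to $\neg A_\pi$ and
$\neg\mathsf{Sep}$, using the original parameters as witnesses. The set remains
almost Hintikka. By Lemmas~\ref{lem:almost} and~\ref{lem:climb}, $A$ is cut-weak.
\end{proof}

\begin{thm}\label{thm:class}
For a pure sentence $B$ the following are equivalent.
\begin{enumerate}
\item $B$ is equivalent to a pure cut-weak sentence.
\item $B$ is entailed by a cut-weak theory.
\item $B$ is entailed by $\mathsf{Cont}$ together with the sentences $\pi^\bullet$
  for true $\Pi^0_1$ sentences $\pi$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2).

Assume (3). By compactness one true $\Pi^0_1$ sentence $\pi$ suffices, so the
sentence $A$ of Lemma~\ref{lem:sep} entails $B$. Then $B$ is equivalent to
$A\lor B$. This sentence is cut-weak, because a Hintikka set containing $\neg A$
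remains one when we add $\neg(A\lor B)$. This proves (1).

Assume (2). By compactness some finite cut-weak $\Phi$ entails $B$. Let $\pi$ say
that $\neg\Phi$ has no $p$-derivation. This is a true $\Pi^0_1$ sentence. Let $\M$
be any choice model of $\mathsf{Cont}$ and $\pi^\bullet$. We show that $\M$
satisfies $B$ by carrying out the construction of Section~\ref{sec:standard}
inside $\M$.

Take $N$ and an injection $g$ as in $\mathsf{Cont}$, and code syntax in $N$. The
proof of Lemma~\ref{lem:exist} is a recursion along $N$ with arithmetical case
distinctions. Since $\pi$ holds in $N$, it yields a subset $\Hs$ of $N$ in $\M$
which $\M$ regards as a Hintikka set including $\neg\Phi$ and omitting $p$ and
$\neg p$. Another recursion along $N$ extends any coherent set in $\M$ to a
maximal one. For an individual $a$ of $\M$, let $K(a)$ be the maximal coherent set
$X$ with $gX=a$ if there is one, and a fixed maximal coherent set otherwise. Then
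(K1) and (K2) hold in $\M$, with $D$ the set of all individuals of $\M$.

For each actual type $\alpha$, the relation $\val$ between codes of terms and
$D_\alpha^\M$ is defined by a formula of type theory, so it belongs to $\M$. At
each type, Steps~1--4 of Proposition~\ref{prop:model} are arguments in type theory
with choice, and so they hold in $\M$. In particular, the functions chosen in
Steps~2 and~3 belong to $\M$. The induction on types in Step~2, and the induction
on subterms of $\Phi$ in Step~5, take place outside $\M$. So it does not matter
that $N$ may contain nonstandard codes.

We obtain new interpretations for the finitely many names in $\Phi$, with choice
functions for the choice constants, under which $\Phi$ is true. The result is a
choice model with the same domains as $\M$. It satisfies $B$. Since $B$ is pure,
so does $\M$.
\end{proof}

\begin{exa}
The axiom of infinity, $\mathsf{Cont}$, and every true consistency statement have
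cut-weak axiomatizations. ``There are at most countably many individuals'' and
``there are more than $2^{\aleph_0}$ individuals'' have none, since both fail in a
standard model on the reals. Neither the continuum hypothesis nor its negation has
one. To see this, take the type hierarchy over the reals in a transitive model of
a large finite part of ZFC in which the sentence fails. It gives a choice model of
$\mathsf{Cont}$ and of all true arithmetic.
\end{exa}

\section{Conclusion}

For the three calculi considered here, cut-simulation by axioms admits no
intermediate degrees. One test separates linear simulation from the failure of
every bound that is provably total in higher-order arithmetic. The proposal
of~\cite{BBK09} to treat extensionality, description and choice by rules is
forced, because every axiomatization of these principles simulates cut. Once they
are built in, axioms that avoid cut can add to pure logic exactly the consequences
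of true $\Pi^0_1$ sentences and of a continuum of individuals.

Three questions remain. Theorem~\ref{thm:class} classifies pure sentences only.
The test and the dichotomy apply to all sentences, but for those with parameters
we have only necessary conditions for a cut-weak axiomatization. Our calculi
follow~\cite{BBK09} in defining equality. With primitive
equality~\cite{BS10,BB11}, first-order axioms can force a finite domain, so the
classification must change. Finally, we have excluded all axioms for induction,
but we have not determined what can be achieved by rules for it.

\begin{thebibliography}{99}
\bibitem{BB11} J.~Backes and C.~E. Brown. Analytic tableaux for higher-order logic
with choice. \emph{Journal of Automated Reasoning} 47 (2011), 451--479.

\bibitem{BBK04} C.~Benzm\"uller, C.~E. Brown and M.~Kohlhase. Higher-order
semantics and extensionality. \emph{Journal of Symbolic Logic} 69 (2004),
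1027--1088.

\bibitem{BBK09} C.~Benzm\"uller, C.~E. Brown and M.~Kohlhase. Cut-simulation and
impredicativity. \emph{Logical Methods in Computer Science} 5(1:6) (2009), 1--21.

\bibitem{Boo87} G.~Boolos. A curious inference. \emph{Journal of Philosophical
Logic} 16 (1987), 1--12.

\bibitem{BS10} C.~E. Brown and G.~Smolka. Analytic tableaux for simple type theory
and its first-order fragment. \emph{Logical Methods in Computer Science} 6(2)
(2010). arXiv:1004.1947.

\bibitem{Gan56} R.~O. Gandy. On the axiom of extensionality, Part~I. \emph{Journal
of Symbolic Logic} 21 (1956), 36--48.

\bibitem{Gir76} J.-Y. Girard. Three-valued logic and cut-elimination: the actual
meaning of Takeuti's conjecture. \emph{Dissertationes Mathematicae} 136 (1976).

\bibitem{KT74} G.~Kreisel and G.~Takeuti. Formally self-referential propositions
for cut free classical analysis and related systems. \emph{Dissertationes
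Mathematicae} 118 (1974).

\bibitem{Pra68} D.~Prawitz. Hauptsatz for higher order logic. \emph{Journal of
Symbolic Logic} 33 (1968), 452--457.

\bibitem{Sta78} R.~Statman. Bounds for proof-search and speed-up in the predicate
calculus. \emph{Annals of Mathematical Logic} 15 (1978), 225--287.

\bibitem{Tak67} M.~Takahashi. A proof of cut-elimination theorem in simple
type-theory. \emph{Journal of the Mathematical Society of Japan} 19 (1967),
399--410.
\end{thebibliography}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:withcut}]
Every sequent $\Delta*A*\neg A$ is derivable with parameters as the only
instances, by induction on the number of logical constants in $A$.

With cut we can derive the unrestricted rule $(\Pi_-)$ at type $\iota$. Suppose
$\Delta*\neg FC$ is derivable. To derive $\Delta*\neg\Pi F$, cut on $C\doteq c$
for a parameter $c$. In the premise containing $C\doteq c$, the term $C$ is
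permitted. In the premise containing $\neg(C\doteq c)$, instantiate $\neg\Pi F$
with $c$ and the negated equation with $\lambda X.\neg FX$. The rules $(\lor_-)$
and $(\neg)$ then leave one sequent including $\Delta*\neg FC$ and one containing
$Fc$ and $\neg Fc$. By Theorem~\ref{thm:bbk}, with the choice constants treated as
parameters, every sequent valid in all Henkin models is therefore derivable in
$\Ge$ with cut.

By compactness and cut, it remains to derive
$\forall F.\,(\exists X.FX)\Rightarrow F(\eps^\alpha F)$. By $(\Pi_+)$ it suffices
to derive $B:=(\exists X.gX)\Rightarrow g(\eps g)$ for a parameter $g$. Any
sequent that contains $B$ and in which $\eps g$ is accessible is derivable,
because both premises of $(\eps)$ are valid in all Henkin models.

Apply $\eps g$ to parameters to obtain a term $C$ of base type. If $C$ has type
$o$, cut on $C$. Then $\eps g$ is accessible in both premises. If $C$ has type
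$\iota$, cut on $\forall Y.\,C\doteq Y$. In the positive premise, $(\Pi_+)$ makes
$C$ active. The negative premise is valid in all Henkin models: if there is only
one individual, then $D_\alpha$ has only one element and $B$ holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
Call a set \emph{open} if none of its finite subsets has an $R$-derivation.
Enumerate all instances of rules other than $(\Pi_+)$ and all sentences $\Pi F$,
each infinitely often. Start with $\Gamma$ and add finitely many sentences at each
stage.

If the current set includes the conclusion of the listed instance, add a premise
that keeps the set open. Such a premise exists. Otherwise, by weakening, there is
a finite subset $\Sigma$ of the current set that includes the conclusion and whose
union with each premise has an $R$-derivation. The same rule with the context
$\Sigma$ then derives $\Sigma$. If the listed sentence $\Pi F$ is in the current
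set, add $Fc$ for some $c\in W$ that does not yet occur. The set stays open by
$(\Pi_+)$.

The union of all stages is a Hintikka set. It is open, so it contains no
$R$-literal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:almost}]
Split $Q$ into countably many parts, each infinite at every type $\alpha\to o$.
Perform the following two operations in each of $\omega$ rounds, using a new part
each time. First, for each equation $A\doteq B$ without a witness, take a
parameter $q$ used for this equation only, and add $\neg qA\lor qB$, $\neg qA$ and
$qB$. Second, for all atoms $A,B$ such that $\neg A$ and $B$ are present, add
$A\doteq B$.

The sides of every equation remain distinct, and no atom appears with its
negation. A new equation $A\doteq B$ meets $(b)$, since $\neg A$ and $B$ are
present. Rule $(d)$ applies to it only if $A$ and $B$ have the same head. As the
equation is new, it is then $qA'\doteq qB'$ for some $q\in Q$, and $A'\doteq B'$
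is present. No term becomes active or accessible. So the union is a Hintikka set.
\end{proof}

\end{document}
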